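# Random bearings that are completely stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random bearings with a lower cutoff $\varepsilon$ on the particle size were found numerically to rearrange under gravity, leaving a frustrated mass of order $\varepsilon^{0.72}$. Here it is proved that in two dimensions this frustration can be removed altogether. Starting from any triangulated packing, random or not, and any sufficiently small cutoff, a bearing is constructed that is collectively jammed. No disc or group of discs can move under any load. The porosity is $O(\varepsilon^{2-\delta})$, where $\delta=1.3056\ldots$ is the dimension of the Apollonian packing. It is also shown that such bearings cannot be obtained by truncating a single space-filling bearing.

---

Some parts of active faults accommodate the motion of tectonic plates for long periods without large earthquakes and with little frictional heat. One proposed explanation of these seismic gaps is that the material between the plates acts as a bearing, whose grains roll on each other without slip [1]. A packing of discs is a bearing when it is bi-chromatic, that is, when its discs can be colored red and blue so that only discs of different colors touch. The two colors then turn in opposite senses with a common surface speed.

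Self-similar space-filling bearings are known in two and three dimensions [1–3]. Mahmoodi Baram and Herrmann [4] introduced random bearings with a smallest particle size $\varepsilon$ and let them settle under gravity. Loose discs fall and close odd loops. In two dimensions the mass of the discs that form frustrated contacts was fitted by $\mathcal M\sim\varepsilon^{0.72}$. Lind, Baram and Herrmann [5] extended the algorithm and fitted fractal dimensions between $1.2$ and $1.54$, leaving the effect of gravity open. Later studies of synchronization and frustration [6,7] keep the centers of the particles fixed.

Two difficulties remain. First, these random bearings are frustrated at finite cutoff. Second, the stability test of Ref. [4] moves one disc at a time, so it does not detect collective motions. The present work removes both difficulties in two dimensions. The results are stated first, followed by the construction and the proof of its stability. Finally the porosity is estimated, and an obstruction to the truncation of a fixed bearing is given.

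Some discs of a packing serve as *walls* and have fixed centers. Give disc $i$ a velocity $\mathbf u_i$. A pair $e=ij$ separates at the rate

$$s_e=(\mathbf u_i-\mathbf u_j)\cdot\mathbf n_{ij},$$

where $\mathbf n_{ij}$ is the unit vector from center $j$ to center $i$. The packing is *jammed* if, with the walls at rest, the conditions $s_e\ge0$ at all contacts imply $\mathbf u=0$. This is collective jamming [8]. It excludes every displacement of the discs. By Farkas' lemma, it also means that arbitrary external forces on the centers can be balanced by compressive normal forces alone. In particular, the contact points of each free disc surround its center, so every disc passes the test of Ref. [4]. A jammed bearing therefore has $\mathcal M=0$ for every direction of gravity.

A finite packing is *triangulated* if the segments joining the centers of touching discs triangulate a simple polygon. Its boundary discs are the walls. Each triangle contains a *hole*, bounded by three mutually touching discs, its *corners*. By the circle packing theorem [9], every triangulation of a triangle is realized by such a packing between three given mutually touching walls. Random examples are obtained, for instance, from the Delaunay triangulation of random points.

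**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Take any triangulated packing with all radii at least $r$, and reduce every radius by $cr$. Then discs can be added to produce a jammed bearing in which all radii, and all distances between discs of the same color, are at least $cr$.*

**Theorem 2.** *Fix any triangulated packing. For every sufficiently small $\varepsilon$ there is a jammed bearing that contains its discs, with radii reduced by $\varepsilon$, and in which all radii and all distances between discs of the same color are at least $\varepsilon$. This bearing satisfies*

$$\mathcal M=0,\qquad \text{porosity}=O(\varepsilon^{2-\delta}),\qquad 2-\delta=0.6943\ldots \tag{1}$$

*The implied constant depends only on the initial packing.*

The construction has two parts. First, the triangulated packing is colored red, and each hole is filled with a cluster that takes over the forces carried by the contacts between its corners. Second, these contacts are opened by shrinking the red discs and enlarging the blue ones by the same amount.

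The forces come from a state of uniform pressure, which is a case of Maxwell's reciprocal figures [10]. Suppose that each bounded face $Q$ of a contact graph has a *dual circle*, of radius $\rho_Q$, that passes through its contact points and is orthogonal to its discs. The polygon $Q$ is then circumscribed about this circle. Every triangular face has a dual circle, namely its incircle. Let $P_Q$ be the sum of $s_e$ over the sides of $Q$.

If $j$ and $k$ are the neighbors of $i$ in $Q$, the coefficient of $\mathbf u_i$ in $\rho_QP_Q$ is $\rho_Q(\mathbf n_{ij}+\mathbf n_{ik})$. This vector is the chord between the two contact points on disc $i$, turned by a right angle. The chords around an interior disc sum to zero. At a boundary disc their sum depends only on the first and last contact points. Hence $\sum_Q\rho_QP_Q=0$ when the boundary is at rest. If the boundary is a triangle $T$, then for all velocities

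$$\sum_Q\rho_QP_Q=\rho_TP_T. \tag{2}$$

A *filling* of a hole $T$ is a packing of red and blue discs inside it with the following properties.

* The red centers form a stacked triangulation of the triangle $T$, that is, one obtained by repeatedly joining a point inside a face to the three vertices of that face.
* Each face contains in its interior the center of one blue disc, which touches the three red discs of the face. These are the *working contacts*.
* No two blue discs touch. Red discs may touch at this stage.

A filling *transmits* the triple $(f_e)$, indexed by the sides of $T$, if there are forces $N_e>0$ at the working contacts such that, for all velocities,

$$\sum_{\text{working }e}N_es_e=\sum_{e\in T}f_es_e. \tag{3}$$

This says that the filling is in equilibrium and pushes on the corners like three struts with forces $f_e$. For example, let the inscribed disc divide $T$ into three holes, and let $T_e$ be the one adjacent to side $e$. By Eq. (2), this disc, colored blue, transmits

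$$f_e=\rho_T-\rho_{T_e}. \tag{4}$$

A filling has *scale* $a$ if its radii and the distances between its blue discs are all at least $a$. Blue discs in different holes are separated automatically. Indeed, let a disc of radius $b\ge a$ lie in a hole whose corners have radii at least $a$. Every point of a side of the triangle is the center of a disc of radius $a$ contained in a corner, or lies between two such centers that are $2a$ apart. The disc is therefore at distance at least $\sqrt{b^2+2ab}-b>a/2$ from the sides.

**Lemma 1.** *Suppose that a filling transmits some triple. If its corners are at rest and $s_e=0$ at all working contacts, then all its discs are at rest.*

*Proof.* Let $Z$ be the first red disc of the stacking. It divides $T$ into three triangles. Sum $N_es_e$ over the working contacts in one of them. The discs inside it are in equilibrium and two of its vertices are at rest. Hence $\mathbf u_Z\cdot\mathbf G=0$, where $\mathbf G$ is the force exerted on $Z$ by the blue discs in that triangle.

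The vector $-\mathbf G$ is nonzero and points strictly into the angle of the triangle at $Z$. The three such vectors lie in three disjoint open sectors, so they are not all parallel. Thus $\mathbf u_Z=0$. Repeating the argument in the smaller triangles fixes all red discs. Each blue disc is then fixed by its three contacts. ∎

The aim is to fill every hole so that it transmits the triple of uniform pressure, $(\rho_T,\rho_T,\rho_T)$, with discs comparable in size to its smallest corner. This is done first for an adjustable cluster in one special hole, then for long narrow holes, and finally for all holes.

Let $H$ be the limiting hole bounded by the half-plane $A=\{y\le0\}$ and the unit discs $B_\pm$ centered at $(\pm1,1)$. Write its triples as $(f_+,f_-,f_0)$, for the sides $AB_+$, $AB_-$ and $B_+B_-$.

**Lemma 2.** *There are constants $\lambda$ and $\beta$, with $1/5<2(1-\lambda)<1/3$ and $0<\beta<1/10$, for which the following holds. Let a hole be the image of $H$ under a Möbius map sufficiently close to the identity. Then every triple $(f_+,f_-,1)$ with $|f_\pm-\lambda|\le\beta$ is transmitted by a filling of scale $\beta$.*

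*Proof.* In $H$, place a red disc $Z$ of radius $w^2$ at $(\xi,w^2)$. Add blue discs $b_\pm$ touching $A,B_\pm,Z$, and a blue disc $b_0$ touching $B_+,B_-,Z$. At $(\xi,w)=(0,1/2)$ these are the first four Apollonian discs of $H$. They still form a filling for $w$ slightly below $1/2$ and $|\xi|\le1-2w$.

The centers of $b_\pm$ are $(\pm(1-2\tau_\pm),\tau_\pm^2)$, where

$$\tau_\pm=\frac{1\mp\xi}{2(1+w)}.$$

The center of $b_0$ is $(0,1-h)$, where $h$ is even in $\xi$ and $h+\sqrt{1+h^2}=2-2w^2$ at $\xi=0$. Put

$$a_\pm=\frac{1-\tau_\pm^2}{2\tau_\pm},\qquad m_\pm=\frac{w^2-\tau_\pm^2}{2w\tau_\pm},\qquad \ell=1-h-w^2.$$

The disc $b_\pm$ exerts forces $X_\pm(\pm1,a_\pm)$ on $B_\pm$ and $X_\pm(\mp1,m_\pm)$ on $Z$, and $A$ takes the remainder. The disc $b_0$ exerts $V_\pm(\pm1/h,1)$ on $B_\pm$ and $(V_++V_-)(\xi/\ell,-1)$ on $Z$. Equilibrium of $b_0$ and $Z$ requires

$$
\begin{aligned}
V_+-V_-&=-h(X_+-X_-),\\
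X_+-X_-&=\xi(V_++V_-)/\ell,\\
V_++V_-&=m_+X_++m_-X_-.
\end{aligned}
$$

These equations determine the forces up to a common factor, which we fix by $X_++X_-=2$. The transmitted triple is

$$f_\pm=a_\pm X_\pm+V_\pm,\qquad f_0=X_++V_+/h.$$

At $(0,1/2)$ one has $\tau_\pm=\ell=1/3$, $a_\pm=4/3$, $X_\pm=1$ and $m_\pm=h=V_\pm=5/12$. All forces are positive, and $f_\pm/f_0=7/8$.

At this point the $\xi$-derivatives of $X_+-X_-$, $V_+-V_-$ and $a_+-a_-$ are $5/2$, $-25/24$ and $10/3$. The $w$-derivatives of $a_\pm$, $m_\pm$ and $h$ are $10/9$, $26/9$ and $-13/9$. Since $f_\pm/f_0=(a_\pm+m_\pm)/(1+m_\pm/h)$ at $\xi=0$, we obtain

$$\partial_\xi(f_+-f_-)=\frac{45}{8},\qquad \partial_w\frac{f_\pm}{f_0}=-\frac{51}{20}.$$

By mirror symmetry, the Jacobian of $(\xi,w)\mapsto(f_+/f_0,f_-/f_0)$ is therefore nonzero. It remains so at $(0,w_0)$ for some $w_0$ slightly below $1/2$. Let $\lambda$, which is close to $7/8$, be the value of $f_\pm/f_0$ there.

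A Möbius map near the identity preserves all tangencies and changes the contact directions smoothly. The equilibrium equations keep their full rank, so the forces and the triple also change smoothly. The inverse function theorem with parameters gives the claim for small $\beta$. ∎

Now consider a hole with corners $A^+,A^-,Z_0$. Up to an isometry, it is the image of a model hole under a map

$$z\mapsto R/(z-z_\infty).$$

In the model, $A^\pm=\{\pm\operatorname{Im}z\ge1\}$, $Z_0$ is the unit disc at the origin, and the hole lies to its right. The pole lies in the strip to its left, so $z_\infty=-L+iy$ with $L>0$ and $|y|<1$. Call $L$ the *depth* of the hole. A model circle of center $z_0$ and radius $a$ that does not enclose the pole has an image of radius

$$\frac{Ra}{|z_0-z_\infty|^2-a^2}. \tag{5}$$

Let $Z_k$ be the image of the unit disc at $2k$. Define the holes $T_k=(A^+,A^-,Z_k)$ and $S_k^\pm=(A^\pm,Z_{k-1},Z_k)$. In the model their dual circles are the line $\operatorname{Re}z=2k$ and the unit circles at $2k-1\pm i$. Their actual radii, $\rho_k$ and $\sigma_k^\pm$, satisfy

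$$
\begin{aligned}
\rho_k&=\frac{R}{2(L+2k)},\\
d_k&:=\rho_{k-1}-\rho_k=\frac{R}{(L+2k-1)^2-1},\\
\sigma_k^\pm&=d_k\,[1+O(L^{-2})].
\end{aligned}\tag{6}
$$

For $k\ge1$ we have $d_k/\rho_k=O(1/L)$, and $Z_{k-1}$ and $Z_k$ have radii $d_k[1+O(1/L)]$. All error terms are uniform in $k$ and $y$.

**Lemma 3.** *There are absolute constants $L_0$ and $c_0>0$ for which the following holds. Let $L\ge L_0$, and let a triple $(p^+,p^-,g)$ on the sides $A^+Z_0$, $A^-Z_0$, $A^+A^-$ satisfy*

$$|p^\pm-\rho_0|\le2d_1,\qquad |p^+-p^-|\le\frac{d_1}{\sqrt L},\qquad |g-\rho_0|\le\frac{\rho_0}{10}.$$

*Then this triple is transmitted by a filling whose scale is $c_0$ times the radius of $Z_0$.*

*Proof.* We color $Z_1,\dots,Z_n$ red and $Z_{n+1}$ blue, and fill the holes $S_k^\pm$, $1\le k\le n$, by Lemma 2. Put $\theta_0=2(1-\lambda)$. The length $n$ and a parameter $\theta$ with $|\theta-\theta_0|\le\beta/2$ will be chosen below. Define

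$$p_0=\frac{p^++p^-}{2},\qquad p_k=p_0\left(\frac{\rho_k}{\rho_0}\right)^{1-\theta},$$

$$\mu_k=\frac{p_k}{\rho_k+(1-\lambda)d_k}\quad(1\le k\le n),\qquad \mu_{n+1}=\frac{p_n}{\rho_{n+1}}.$$

Assign to $T_k$ the triple $(p_k^+,p_k^-,g_k)$, where $g_k=g-\sum_{j=1}^k\mu_jd_j$ and

$$p_0^\pm=p^\pm,\qquad p_k^\pm=p_k\quad(0<k<n),\qquad p_n^\pm=\mu_{n+1}(\rho_n-\sigma^\pm_{n+1}).$$

Assign to $S_k^\pm$, on the sides $A^\pm Z_{k-1}$, $A^\pm Z_k$ and $Z_{k-1}Z_k$, the triple

$$\Big(p_{k-1}^\pm-\mu_k(\rho_{k-1}-\sigma_k^\pm),\ \ \mu_k(\rho_k+\sigma_k^\pm)-p_k^\pm,\ \ \mu_k\sigma_k^\pm\Big). \tag{7}$$

Add the forms $\sum f_es_e$ assigned to $T_k$, $S_k^+$ and $S_k^-$, and subtract the one assigned to $T_{k-1}$. Comparing the coefficients of the six sides gives

$$\mu_k\big(\rho_kP_{T_k}+\sigma_k^+P_{S_k^+}+\sigma_k^-P_{S_k^-}-\rho_{k-1}P_{T_{k-1}}\big),$$

which vanishes by Eq. (2). It therefore suffices to transmit the triples (7) and the triple assigned to $T_n$.

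For the triples (7), expansion of $(\rho_{k-1}/\rho_k)^{1-\theta}$ gives

$$p_{k-1}=\mu_k\big[\rho_k+(2-\lambda-\theta)d_k+O(d_k/L)\big].$$

Also $p_0^\pm-p_0=O(\mu_1d_1/\sqrt L)$ and $p_n^\pm-p_n=O(\mu_nd_n/L^2)$. Hence the triple (7) equals

$$\mu_kd_k\big[(\lambda+\theta_0-\theta,\ \lambda,\ 1)+O(L^{-1/2})\big].$$

Up to similarities, $S_k^\pm$ is the image of $H$ under a map $z\mapsto z/(1+z/\zeta)$ with $|\zeta|\ge L$. Thus Lemma 2 applies to all these holes when $L$ is large.

By Eq. (4), the blue disc $Z_{n+1}$ transmits the triple assigned to $T_n$ provided that $g_n=\mu_{n+1}d_{n+1}$. This condition reads

$$g=\sum_{j=1}^{n+1}\mu_jd_j. \tag{8}$$

Since $\mu_j=(\rho_0/\rho_j)^\theta[1+O(1/L)]$, the right side is a Riemann sum, equal to

$$\rho_0\left[\int_{\rho_n/\rho_0}^1v^{-\theta}\,dv+O(1/L)\right].$$

Define $x$ by $\int_x^1v^{-\theta_0}dv=g/\rho_0$. Then

$$x^{1-\theta_0}=1-(1-\theta_0)g/\rho_0\in[0.12,\,0.4].$$

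Choose $n$ with $\rho_n/\rho_0=x+O(1/L)$. The $\theta$-derivative of the integral is bounded below by a positive constant. For large $L$, the right side of Eq. (8) is therefore less than $g$ at $\theta_0-\beta/2$ and greater than $g$ at $\theta_0+\beta/2$. By continuity, some $\theta$ solves Eq. (8) exactly.

Finally, $x$ is bounded away from zero. By Eq. (6), the discs $Z_0,\dots,Z_{n+1}$ have comparable radii, which gives the stated scale. ∎

Closing a long chain by a continuity argument is an idea also used for locally jammed bridges of equal discs [11].

For a general hole we use the primal-dual circle packing theorem [9]. It states that every 3-connected plane graph is the contact graph of a packing in which every face has a dual circle, and that this packing is unique up to Möbius maps and reflections. The bounded faces are convex polygons circumscribed about their dual circles.

**Lemma 4.** *There is an absolute constant $0<c_1\le1$ for which the following holds. If the corners of a hole $T$ have radii at least $r$, then every triple sufficiently close to $(\rho_T,\rho_T,\rho_T)$ is transmitted by a filling of scale $c_1r$.*

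*Proof.* Form a stacked triangulation $K_m$ of red vertices as follows. Insert one central vertex in the triangle. Then, for each of the three outer sides, insert $m$ further vertices in succession, each in the face currently adjacent to that side. Call the three final faces adjacent to the outer sides the *end faces*.

In every other bounded face put a blue vertex, joined to the three vertices of that face. Delete all red–red edges except the nine sides of the end faces, and call the resulting graph $\Gamma_m$. Its bounded faces are the three end faces, six triangles adjacent to them, and one quadrilateral for each deleted edge. All faces are bounded by cycles, and two faces meet in at most one vertex or one edge. Hence $\Gamma_m$ is 3-connected.

Take its primal-dual packing, and map the three outer discs onto the corners of $T$, with the other discs inside the hole. The deleted edges are diagonals of convex quadrilaterals. Thus the red centers realize $K_m$, and each blue center lies inside its face. Only the three end holes remain to be filled.

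We first show that the end holes are deep. Use the strip model for two corners $A^\pm$ of $T$, with the third corner as the unit disc at the origin. The last red disc $Z$ of the corresponding chain touches both $A^\pm$, so it is a unit disc centered at some $x_m>0$.

Each of the $m$ red discs of this chain forms, with two blue discs, a path from $A^+$ to $A^-$. These paths have no inner discs in common, and each contains a disc of radius at least $1/3$. They lie between the third corner and the right edge of $Z$, so

$$m\pi/9\le2(x_m+1).$$

The pole lies to the left of the origin. The end hole $(A^+,A^-,Z)$ therefore has depth $L>x_m$, which tends to infinity with $m$, uniformly in $T$.

Next we find the triple that this end hole must transmit. Let $\rho_0$ and $d_1$ refer to it, as in Eq. (6). Let $\chi^\pm$ be the dual radii of the triangular faces adjacent to it along $A^\pm Z$. By uniqueness, the packing is mirror symmetric in the strip model, so these two dual circles have a common model radius $a$. Their centers lie at distance $a$ from the points where $Z$ touches $A^\pm$. The blue disc in either triangle has model radius $a^2$ and fits in the strip, so $a\le1$. Equation (5) gives

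$$\chi^\pm=a\,d_1[1+O(1/L)].$$

For a sufficiently large absolute value of $m$, Lemma 3 consequently provides a filling of each end hole that transmits

$$(\rho_0+\chi^+,\ \rho_0+\chi^-,\ \rho_0+\eta_e),\qquad |\eta_e|\le\rho_0/10, \tag{9}$$

where $e$ is the side $A^+A^-$ of $T$.

Now apply Eq. (2) to $\Gamma_m$. On its left side, each red–blue contact has a positive coefficient, the sum of two dual radii. The sides of each end face have the coefficients (9) with $\eta_e=0$. Substituting Eq. (3) for the three end fillings shows that the whole filling transmits $f_e=\rho_T+\eta_e$.

It remains to bound the scale. With $m$ fixed, the packings of $\Gamma_m$ in different holes are Möbius images of one another. Represent circles by vectors in Minkowski space, on which Möbius maps act linearly and curvature is a linear function. The three corners and their dual circle form a basis. Every curvature in the packing is therefore a fixed linear combination of the corner curvatures $k_1,k_2,k_3\le1/r$ and

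$$1/\rho_T=\sqrt{k_1k_2+k_2k_3+k_3k_1}\le\sqrt3/r.$$

Hence all radii are at least a constant times $r$. The inversive distances between the blue discs of $\Gamma_m$ are Möbius invariant and exceed one, so the gaps between them obey a bound of the same form. Lemma 3 gives such a bound in the end holes. ∎

We can now assemble the bearing and prove its stability. The argument uses the standard combination of a positive stress with rigidity [12]. Uniform pressure supplies the stress. To obtain rigidity, we transfer a small amount of force between neighboring holes across suitably chosen edges.

*Proof of Theorem 1.* The edges are chosen by a variant of the canonical ordering of a triangulation [13]. Fix a boundary edge $e_0$, and delete the vertices outside $e_0$ one at a time as follows.

At each stage we have a triangulated simple polygon, bounded by $e_0$ and a path. Among the edges that join nonconsecutive vertices of this path, including $e_0$, choose one that spans a shortest subpath. The inner vertices of that subpath lie on no chord of the polygon. They cannot all have the angle $\pi$, since the subpath would then coincide with the chosen edge. Delete one whose angle differs from $\pi$. What remains is again a triangulated simple polygon or, at the end, $e_0$ alone. If the deleted vertex is not a wall, *mark* its two current boundary edges.

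With the walls at rest, the marked edges have two properties.

(i) If $s_e=0$ on all marked edges, then $\mathbf u=0$. To see this, restore the vertices in reverse order. Each free vertex is tied by two nonparallel marked edges to vertices already at rest.

(ii) Every free vertex is joined to a wall by unmarked edges. Indeed, it first reaches the boundary when a neighbor is deleted, and the edge to that neighbor is unmarked.

Each marked edge belongs to two triangles. Give it the sign $+$ in one and $-$ in the other, and let $W_T$ be the sum of $\pm s_e$ over the marked sides of $T$.

The equations $W_T=0$ for all $T$ imply $\mathbf u=0$. Otherwise, by (i), some marked edge has $s_e\ne0$. A triangle with one such side must have a second, so there is a closed chain of triangles that crosses only marked edges. This chain separates a free vertex from the walls, contradicting (ii).

The linear system $W_T=0$ thus has a nonzero maximal minor. The corresponding minor of the system

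$$E_T:=\rho_TP_T+\eta W_T=0\qquad\text{for all }T \tag{10}$$

is a polynomial in $\eta$ with nonzero leading coefficient. We may therefore choose $\eta$ arbitrarily small such that Eq. (10) implies $\mathbf u=0$.

Color the triangulated packing red. By Lemma 4, give each hole a filling of scale $c_1r$ that transmits the triple of coefficients of $E_T$. With the walls at rest, uniform pressure and the cancellation of the signs give

$$\sum_{\text{working }e}N_es_e=\sum_TE_T=0.$$

If all $s_e\ge0$, then every working contact has $s_e=0$, because $N_e>0$. Hence every $E_T$ vanishes, and the discs of the triangulated packing are at rest. By Lemma 1, so are all discs of the fillings. The working contacts alone therefore jam the packing.

Finally put $c=c_1/3$. Decrease every red radius by $cr$, including those of the walls, and increase every blue radius by $cr$. The centers do not change, nor do the gaps between red and blue discs. All working contacts and their directions are preserved, so the packing stays jammed. Red discs are now at least $2cr$ apart, and blue discs at least $c_1r-2cr=cr$ apart. All radii are at least $cr$. ∎

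The porosity follows from the known size distribution of the Apollonian packing. In any fixed hole, the number of Apollonian discs of radius at least $r$ is $O(r^{-\delta})$ [14]. Here $\delta=1.305686\ldots$ [15] is the Hausdorff dimension of the residual set, which therefore has zero area.

*Proof of Theorem 2.* Put $r=\varepsilon/c$, and add to the initial packing all Apollonian discs of its holes that have radius at least $r$. An inscribed disc is smaller than the corners of its hole, so the result is a triangulated packing. Apply Theorem 1 to it. Summing over dyadic ranges of radii gives

$$\sum_{r_i<r}\pi r_i^2=O(r^{2-\delta}),\qquad \varepsilon\sum_{r_i\ge r}2\pi r_i=O(\varepsilon r^{1-\delta}).$$

The first sum is the area left uncovered by the triangulated packing. The second bounds the area lost by shrinking its discs. Both are $O(\varepsilon^{2-\delta})$, and the fillings only reduce the uncovered area. ∎

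The fillings in this construction change with the cutoff. This is unavoidable for jammed bearings, whereas in Ref. [4] the cutoff simply stops the insertion of discs.

**Proposition.** *Consider planar bearings with $k$ walls, none of which is enclosed by a loop of contacts. In a jammed bearing, no loop of four contacts encloses a disc. Moreover, no space-filling bearing has jammed truncations along a sequence of cutoffs tending to zero.*

*Proof.* Suppose that a loop of four encloses $m\ge1$ discs. Together with the loop they form a bipartite planar graph, which has at most $2(m+4)-4$ edges. The enclosed discs therefore take part in at most $2m$ contacts. At most $2m$ homogeneous linear inequalities in $2m$ unknowns always have a nonzero solution, so the bearing is not jammed.

For the same reason, a jammed bearing with $n$ free discs has at least $2n+1$ contacts. If $n\ge3k$, this exceeds $3(n+k)/2$, an upper bound on the number of edges of a planar graph with $n+k$ vertices and no loop shorter than six. Hence the bearing contains a loop of four. By the first statement, the pore inside this loop stays empty in every later jammed truncation. It has positive area, so a space-filling bearing cannot be exhausted by such truncations. ∎

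The random bearings studied before become stable only in the limit of vanishing cutoff, with a fitted frustrated mass $\mathcal M\sim\varepsilon^{0.72}$. The bearings constructed here have $\mathcal M=0$ at every sufficiently small cutoff and withstand arbitrary loads, including those that would drive collective motions. Their porosity obeys the same power-law bound as the Apollonian packing, which is not a bearing. The constant $c$ has not been estimated, and nothing is claimed about the spontaneous formation of these structures in a fault. The corresponding problem for spheres remains open.

**References**

[1] H. J. Herrmann, G. Mantica and D. Bessis, Phys. Rev. Lett. **65**, 3223 (1990).

[2] G. Oron and H. J. Herrmann, J. Phys. A **33**, 1417 (2000).

[3] R. Mahmoodi Baram, H. J. Herrmann and N. Rivier, Phys. Rev. Lett. **92**, 044301 (2004); D. V. Stäger and H. J. Herrmann, Fractals **26**, 1850013 (2018).

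[4] R. Mahmoodi Baram and H. J. Herrmann, Phys. Rev. Lett. **95**, 224303 (2005); arXiv:cond-mat/0508219.

[5] P. G. Lind, R. M. Baram and H. J. Herrmann, *Obtaining the size distribution of fault gouges with polydisperse bearings*, arXiv:0711.1791.

[6] N. A. M. Araújo, H. Seybold, R. M. Baram, H. J. Herrmann and J. S. Andrade Jr., Phys. Rev. Lett. **110**, 064106 (2013).

[7] R. S. Pires, A. A. Moreira, H. J. Herrmann and J. S. Andrade Jr., *Frustrated bearings*, arXiv:2009.01295.

[8] A. Donev, S. Torquato, F. H. Stillinger and R. Connelly, J. Comput. Phys. **197**, 139 (2004).

[9] G. R. Brightwell and E. R. Scheinerman, SIAM J. Discrete Math. **6**, 214 (1993), extending the theorem of Koebe, Andreev and Thurston.

[10] J. C. Maxwell, Philos. Mag. **27**, 250 (1864).

[11] M. Kahle, *Sparse stable configurations of hard discs in a box*, arXiv:0908.1830, building on a construction of K. Böröczky.

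[12] B. Roth and W. Whiteley, Trans. Amer. Math. Soc. **265**, 419 (1981).

[13] H. de Fraysseix, J. Pach and R. Pollack, Combinatorica **10**, 41 (1990).

[14] A. Kontorovich and H. Oh, J. Amer. Math. Soc. **24**, 603 (2011); H. Oh and N. Shah, Invent. Math. **187**, 1 (2012), arXiv:1004.2130.

[15] P. Vytnova and C. Wormell, *Hausdorff dimension of the Apollonian gasket*, arXiv:2406.04922.
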